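\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Critical Casimir interaction and conformal restriction]{Critical Casimir interaction, conformal restriction and the planar Potts model}
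\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the scaling limit of the interaction free energy of two bodies of arbitrary Jordan shape in the critical random-cluster and Potts models on the square lattice, for $1\le q\le 4$. As predicted by Bimonte, Emig and Kardar, it is Cardy's annulus free energy plus a geometric term proportional to the central charge. The geometric term is a renormalized mass of Brownian loops, and a similar decomposition holds for any number of bodies. We take as input the recently obtained convergence of the lattice loops to the whole-plane conformal loop ensemble.
\end{abstract}

\maketitle

\section{Introduction}

Fisher and de Gennes \cite{FdG} observed that bodies immersed in a critical medium exert long-range forces on each other. In two dimensions, conformal field theory predicts these \emph{critical Casimir forces} exactly. The prediction for round disks is due to Burkhardt and Eisenriegler \cite{BE}, and was applied to proteins in cell membranes in \cite{MVS}. In 2013, Bimonte, Emig and Kardar \cite{BEK} proposed a formula for two bodies of arbitrary shape. We know of no published proof of it for a critical Potts model.

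We first define the interaction on the lattice. Fix $q\in[1,4]$, and let $\phi_\delta$ be the critical random-cluster measure on $\delta\Z^2$ with cluster weight $q$ (see \cite{Gri,DST}). Put
$$\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)}\in[4,6],\qquad c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad \theta_0=1-\frac4\kappa .$$
A \emph{body} is a closed Jordan domain $K\subset\Chat$ with $\infty\notin\partial K$, together with a \emph{type}, wired or free. No regularity of $\partial K$ is assumed. Let $K_\delta$ be the set of edges of the closed faces that meet $K$. If $K$ is unbounded, we keep only the edges in a large square, whose size plays no role. Let $E(K)$ be the event that all edges of $K_\delta$ are open if $K$ is wired, and closed if $K$ is free. For disjoint bodies we set
\begin{equation}\label{eq_R}
R_\delta(K_1,\dots,K_n):=\frac{\phi_\delta[E(K_1)\cap\dots\cap E(K_n)]}{\phi_\delta[E(K_1)]\cdots\phi_\delta[E(K_n)]}.
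\end{equation}
For $n=2$ this is the infinite-volume limit of the ratio of partition functions $Z_{12}Z/(Z_1Z_2)$, where the indices list the bodies that are inserted. Thus $-\log R_\delta$ is the interaction free energy.

The events in \eqref{eq_R} have probability $\exp(-C\delta^{-2})$, up to the value of $C$. What is known about the scaling limit concerns typical configurations.

\begin{theorem}[\cite{Smi,KS,OAI,ADHLM}]\label{thm_A}
As $\delta\to0$, the collection of loops separating primal and dual clusters under $\phi_\delta$ converges in law to the whole-plane nested $\mathrm{CLE}_\kappa$. The topology is that of one-to-one matchings of macroscopic loops, for the uniform spherical distance between curves modulo reparametrization.
\end{theorem}

The case $q=2$ goes back to Smirnov and Kemppainen--Smirnov. The full range $1\le q\le4$ is the subject of the recent preprint \cite{OAI}, and $q=4$ is also treated in \cite{ADHLM}. We use only the statement, so our results hold for each $q$ for which it is granted.

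Let $r=r(K_1,K_2)$ be such that $\Chat\setminus(K_1\cup K_2)$ is conformally equivalent to $\{r<|w|<1\}$. The prediction of \cite{BEK} can be written as
\begin{equation}\label{eq_BEK}
\lim_{\delta\to0}R_\delta(K_1,K_2)=\cZ_\pm(r)\,\exp\Big(\frac c2\,\Gamma(K_1,K_2)\Big),
\end{equation}
with the sign $+$ for bodies of the same type and $-$ otherwise. Here $\Gamma$ depends on the shapes only, and is described in \cite{BEK} through a contour integral of a Schwarzian derivative. For the factor $\cZ_\pm$, Cardy's Coulomb gas computation \cite{Car} predicts
\begin{equation}\label{eq_Cardy}
\cZ_\pm(r)=\frac1{P(r)}\sum_{k\in\Z}(\mp1)^k\,U_k\,r^{x_k},\qquad P(r):=\prod_{k\ge1}(1-r^{2k}),
\end{equation}
where
$$x_k=\frac\kappa8\,k(k+2\theta_0),\qquad U_k=\frac{\sin(\pi\kappa(k+1)/4)}{\sin(\pi\kappa/4)},$$
and $U_k=(-1)^k$ if $\kappa=4$. For instance, $\cZ_\pm=\prod_{k\ge1}(1\pm r^{2k-1})$ for the Ising model, and $\cZ_\pm=1\pm\frac{1+\sqrt5}2\,r^{4/5}+\cdots$ for $q=3$.

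We prove \eqref{eq_BEK} and \eqref{eq_Cardy} for all pairs of bodies in Theorem~\ref{thm_two}, with $\Gamma$ a renormalized mass of Brownian loops. Theorem~\ref{thm_Potts} gives the formula for Potts bodies of prescribed colors. On the way, we show that $R_\delta$ converges for any number of bodies (Theorem~\ref{thm_limit}), and that the limit is a Brownian factor times a conformal invariant of the complement (Theorem~\ref{thm_cov}). We do not compute this invariant for $n\ge3$.

The closest rigorous results concern the continuum. Ang, Remy and Sun \cite{ARS} used Liouville quantum gravity to compute the law of the modulus of a simple CLE loop, and to prove Cardy's formula for self-avoiding loops. Annulus crossing formulas for percolation were derived in \cite{SXZ}; see also \cite{MW}. Related identities between simple CLE loops, loop soups and SLE loop measures are studied in \cite{CLQSW,JSW}. Liu, Wu and Zhuang \cite{LWZ} showed that the \emph{quotient} $\cZ_+/\cZ_-$ compares CLE loops of odd and even level, a result that we use. They deduced the mixing rate exponent of the lattice model, and Pei \cite{Pei} obtained this exponent from Theorem~\ref{thm_A} by comparing loop domains with boxes. Such a quotient sees neither the central charge nor the factor $P(r)$.

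We end with an informal description of the proof. Seen from a distance, a body cannot be distinguished from an interface that runs close to its boundary. Hence the limit of $R_\delta$ is the $n$-point correlation function of the CLE, viewed as a point process of loops. Conformal restriction for the intensity of this process produces $\Gamma$. The factor $P(r)$ comes from the divergence of a vector field on the space of loops that changes $\log r$ at unit speed.

\section{Normalized Brownian loop measure}

In this section we define the geometric term and compute its variation.

Let $\mu$ be the Brownian loop measure of Lawler and Werner \cite{LW}. Its restrictions to subdomains of $\Chat$ are conformally invariant. Field and Lawler \cite{FL} showed that for disjoint non-polar closed sets, the limit
$$\Lambda(K_1,K_2):=\lim_{\varepsilon\to0}\Big[\mu\big(\text{loops hitting $K_1$ and $K_2$, avoiding }B(z,\varepsilon)\big)-\log\log\tfrac1\varepsilon\Big]$$
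is finite, independent of $z$ and M\"obius invariant. If $K_1\subset K_1'$, then $\Lambda(K_1',K_2)-\Lambda(K_1,K_2)$ is the mass of loops that hit $K_1'$ and $K_2$ but not $K_1$. Decomposing these loops into crossings gives (see \cite[Section~2]{Dub})
\begin{equation}\label{eq_trace}
\Lambda(K_1',K_2)-\Lambda(K_1,K_2)=\sum_{k\ge1}\frac1k\Tr T^k .
\end{equation}
Here $T$ is the kernel of a round trip between $K_1'$ and $K_2$, starting from either set, for Brownian motion killed on $K_1$.

For $n$ bodies, let $\mathsf n$ be the number of bodies hit by a Brownian loop, and put
\begin{equation}\label{eq_Lambda_n}
\Lambda(K_1,\dots,K_n):=\sum_{i\ge2}\Lambda(K_1,K_i)+\int_{\text{loops avoiding }K_1}(\mathsf n-1)_+\,d\mu .
\end{equation}
This is the integral of $(\mathsf n-1)_+$ over all loops, renormalized by $(n-1)\log\log\frac1\varepsilon$. In particular it is symmetric in the bodies. For two bodies we define
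$$\Gamma(K_1,K_2):=\Lambda(K_1,K_2)-\Lambda_0\big(r(K_1,K_2)\big),\qquad \Lambda_0(r):=\Lambda(r\overline\D,\D^c).$$

A \emph{collar} of $K$ is a pair of bodies of the same type as $K$, with $K^-\subset\operatorname{int}K$ and $K\subset\operatorname{int}K^+$. Collars \emph{shrink} to $K$ if $K^+\downarrow K$ and $K^-\uparrow\operatorname{int}K$. In that case $r(K^\pm,K_2)\to r(K,K_2)$. Also $\Lambda(K^\pm,K_2)\to\Lambda(K,K_2)$, because almost every Brownian loop that hits a Jordan curve visits both of its sides.

We write $S\Phi$ for the Schwarzian derivative. For a given contour, we put
$$\langle v,Q\rangle:=\Re\frac1{2\pi i}\oint v(z)Q(z)\,dz .$$

\begin{lem}\label{lem_var}
Suppose that $\partial K_1$ is analytic, and move it by the flow of a vector field $v$ holomorphic near $\partial K_1$. Let $\Phi$ map $A:=\Chat\setminus(K_1\cup K_2)$ conformally onto a round annulus centered at $0$, and let $\Phi_1$ map $D:=\Chat\setminus K_1$ onto a disk. Then
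$$\frac d{dt}\Big|_{t=0}\Gamma(K_1^t,K_2)=\frac13\langle v,S\Phi-S\Phi_1\rangle,$$
where the contour is $\partial K_1$, with $K_1$ on its left.
\end{lem}

\begin{rk}
Translate a bounded body $K_1$, so that $v$ is constant. Then $\langle v,S\Phi_1\rangle=0$, and the energy $-\frac c2\Gamma$ produces the force
$$F_x-iF_y=\frac c{12\pi i}\oint S\Phi(z)\,dz .$$
This is the geometric force of \cite{BEK}. The contour can be moved into $A$, so the formula extends to all bodies by approximation.
\end{rk}

\begin{proof}
Let $a$ be the normal velocity of $\partial K_1$ towards $A$, and assume first that $a>0$. Let $H_D$ and $H_A$ be the boundary Poisson kernels, normalized so that $H_\D(x,y)=1/(\pi|x-y|^2)$. Use \eqref{eq_trace} with $K_1'=K_1^t$ and round trips starting on $\partial K_1^t$. The difference $H_D-H_A$ is the contribution of the excursions in $D$ that visit $K_2$. Therefore $T$ has density $t\,a(x)(H_D-H_A)(x,y)+o(t)$, uniformly in $x$ and $y$, and
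$$\frac d{dt}\Lambda(K_1^t,K_2)=\int_{\partial K_1}a(x)\,(H_D-H_A)(x,x)\,|dx| .$$
For general $a$, the same formula follows by comparing both $K_1$ and $K_1^t$ with a body that grows at a constant speed larger than $\max|a|$.

Let $\tau$ be the unit tangent. As $y\to x$ along $\partial K_1$,
$$\frac{|\Phi'(x)\Phi'(y)|}{|\Phi(x)-\Phi(y)|^2}=\frac1{|x-y|^2}+\frac16\Re\big(\tau^2S\Phi(x)\big)+o(1).$$
Conformal covariance of the kernels then gives
$$(H_D-H_A)(x,x)=\beta(r)\,|\Phi'/\Phi|^2+\frac{\tau^2}{6\pi}(S\Phi_1-S\Phi)$$
for a function $\beta$ of $r$ alone. The last term is real, since $\Phi$ and $\Phi_1$ both map $\partial K_1$ to a circle. Whenever $\tau^2Q$ is real, we have $\int a\,\tau^2Q\,|dx|=-2\pi\langle v,Q\rangle$. Hadamard's formula gives $\int a\,|\Phi'/\Phi|^2|dx|=2\pi\frac d{dt}\log r$. Hence
$$\frac{d\Lambda}{dt}=2\pi\beta(r)\frac{d\log r}{dt}+\frac13\langle v,S\Phi-S\Phi_1\rangle .$$
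The case of concentric circles identifies the first term with $\frac d{dt}\Lambda_0(r)$.
\end{proof}

\section{Scaling limit of the interaction}\label{sec_limit}

We first collect what we need about the lattice model and the CLE.

The measure $\phi_\delta$ is monotonic, self-dual and has the domain Markov property \cite{Gri}. We use the following consequences of the crossing estimates of \cite{DST}, all uniform in small $\delta$.
\begin{itemize}
\item A fixed annulus contains an open circuit with probability bounded below, whatever the configuration outside it. The same holds for dual circuits.
\item The number of loops of spherical diameter at least $\varepsilon$ has bounded moments of all orders.
\item If $F_1$ depends on the edges in $r\overline\D$ and $F_2$ on those in $\D^c$, then $\phi_\delta[F_1\cap F_2]=(1+o(1))\,\phi_\delta[F_1]\phi_\delta[F_2]$ as $r\to0$.
\end{itemize}

Orient each loop so that the open edges along it are on its left. We call its left side wired and its right side free. Two loops that are not separated by a third one show each other sides of the same type. This rule leaves two ways to orient the CLE, and by self-duality they are equally likely in the limit. Theorem~\ref{thm_A} therefore holds for oriented loops. We write $\E$ for the expectation in the limit, and $\nu$ for the intensity measure of its loops.

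For a body $K$, let $\E_K$ refer to the nested $\mathrm{CLE}_\kappa$ in $\Chat\setminus K$, oriented so that the loops of the first level show to $K$ the side of the type of $K$. It is conformally invariant. For a loop $\ell$ and $z\notin\ell$, let $K_z(\ell)$ be the complement of the component of $\Chat\setminus\ell$ that contains $z$. We give it the type of the side of $\ell$ on which $z$ lies.

\begin{theorem}\label{thm_B}
\begin{enumerate}[(i)]
\item \emph{(\cite{KW,GMQ})} The whole-plane CLE is M\"obius invariant. Given a loop $\ell$ chosen from its counting measure, the loops in $\Chat\setminus K_z(\ell)$ are distributed according to $\E_{K_z(\ell)}$.
\item \emph{(\cite{ACSW})} The measure $\nu$ is a multiple of Zhan's $\mathrm{SLE}_\kappa$ loop measure, and $\partial K_z(\ell)$ is a Jordan curve for $\nu$-almost every $\ell$.
\item \emph{(\cite[Section~5]{Zha})} The measures $1_{\ell\subset D}\,e^{\frac c2\Lambda(\ell,D^c)}\nu(d\ell)$ are invariant under conformal maps between Jordan domains $D$.
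\end{enumerate}
\end{theorem}

A \emph{test function} is a bounded continuous function $h\ge0$ of a loop that vanishes on loops of small diameter. Put $N(h):=\sum_\ell h(\ell)$. By Theorem~\ref{thm_A} and the moment bound,
$$\phi_\delta[N(h_1)\cdots N(h_n)]\to\E[N(h_1)\cdots N(h_n)].$$

Given a collar of $K$, call a loop \emph{admissible} if it winds once around the annulus $\operatorname{int}K^+\setminus K^-$, stays in it, and shows to $\Chat\setminus K^+$ the side of the type of $K$. A \emph{probe} for $K$ is a test function with two properties. It is supported on the admissible loops in a compact subset of this annulus, and it equals $1$ on those in some smaller essential annulus. By the first crossing estimate, all the expectations of probes by which we divide below are bounded away from $0$ as $\delta\to0$.

Let $Y$ be a product of variables $N(h')$ that involve only loops in a compact subset of $\Chat\setminus K$. We claim that for probes $h$,
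\begin{equation}\label{eq_shrink}
\frac{\E[N(h)Y]}{\nu(h)}=\frac1{\nu(h)}\int h(\ell)\,\E_{K_z(\ell)}[Y]\,\nu(d\ell)\longrightarrow\E_K[Y]
\end{equation}
as the collar shrinks to $K$, where $z\notin K^+$. The equality is Theorem~\ref{thm_B}(i). Since $K^-\subset K_z(\ell)\subset K^+$, there are conformal maps from $\Chat\setminus K$ onto $\Chat\setminus K_z(\ell)$ that tend locally uniformly to the identity. We couple the ensembles by these maps and use dominated convergence. The required moments are finite in some Jordan domain by Theorem~\ref{thm_B}(i), hence in all of them by conformal invariance.

\begin{thm}\label{thm_limit}
For disjoint bodies $K_1,\dots,K_n$, the limit $R:=\lim_{\delta\to0}R_\delta$ exists in $(0,\infty)$. If $h_i$ is a probe for $K_i$, then as the collars shrink,
\begin{equation}\label{eq_probe}
R(K_1,\dots,K_n)=\lim\frac{\E[N(h_1)\cdots N(h_n)]}{\nu(h_1)\cdots\nu(h_n)}=\lim\frac{\E_{K_1}[N(h_2)\cdots N(h_n)]}{\nu(h_2)\cdots\nu(h_n)} .
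\end{equation}
Moreover $R(K_1',\dots,K_n')\to R(K_1,\dots,K_n)$, uniformly over bodies of the same types with $K_i^-\subset K_i'\subset K_i^+$.
\end{thm}

The main point is that a small change of a body has a small multiplicative effect, even on very unlikely events. For a finite set $S$ of edges, let $S^1$ and $S^0$ be the events that all its edges are open, respectively closed. We also write $b=1$ for the wired type and $b=0$ for the free type.

\begin{prop}\label{prop_stab}
Let $K$ and $L$ be disjoint bodies, $K$ of type $b$, and let $\eta>0$. There is a collar of $K$ such that for all small $\delta$, all $K^-_\delta\subset S\subset K^+_\delta$ and all non-empty events $F$ depending on $L_\delta$,
$$e^{-\eta}\le\frac{\phi_\delta[F\mid S^b]}{\phi_\delta[F\mid E(K)]}\le e^{\eta}.$$
\end{prop}

We use two observations. First, identify a lattice loop $\ell$ with the event that it is an interface. Fix a side of $\ell$, of type $b$. Let $S(\ell)$ consist of the edges whose state is determined by $\ell$, and of all edges on the other side (within the large square). By the domain Markov property,
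\begin{equation}\label{eq_Markov}
\text{the edges on the chosen side have the same law given $\ell$ as given $S(\ell)^b$.}
\end{equation}
For a loop in the support of a probe for $K$, we choose the side facing $\Chat\setminus K^+$. Then $K_\delta^-\subset S(\ell)\subset K_\delta^+$ for small $\delta$.

Second, let $S\subset S'$, let $T$ be a set of edges disjoint from $S'$, and let $F$ depend on $T$. By Bayes' formula,
$$Q(F):=\frac{\phi_\delta[F\mid S'^1]}{\phi_\delta[F\mid S^1]}=\frac{\phi_\delta[S'^1\mid S^1\cap F]}{\phi_\delta[S'^1\mid S^1]} .$$
Since $\phi_\delta$ is monotonic,
\begin{equation}\label{eq_mono}
Q(T^0)\le Q(F)\le Q(T^1),\qquad\text{and in particular}\quad Q(T^0)\le1\le Q(T^1).
\end{equation}
As $Q$ is multiplicative along chains $S\subset S'\subset S''$, the interval $[Q(T^0),Q(T^1)]$ grows when $S$ decreases or $S'$ increases. The same statements hold with open and closed exchanged.

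\begin{proof}[Proof of Proposition~\ref{prop_stab}]
We treat $b=1$, the other case being symmetric. Let $g^1$ and $g^0$ be probes for $L$, viewed as wired and as free, supported on loops outside $L$ and away from $K$.

We first show that for $g\in\{g^0,g^1\}$,
\begin{equation}\label{eq_first}
\phi_\delta[N(g)\mid E(K)]\to\E_K[N(g)] .
\end{equation}
Let $h^+$ and $h^-$ be probes for $K$, supported outside $K$ and inside $\operatorname{int}K$ respectively. For $\ell'$ in the support of $g^1$, the probability $\phi_\delta[\ell'\mid S^1]$ increases with $S$, by \eqref{eq_Markov} and \eqref{eq_mono}. Summing over loops gives
$$\frac{\phi_\delta[N(h^-)N(g^1)]}{\phi_\delta[N(h^-)]}\le\phi_\delta[N(g^1)\mid E(K)]\le\frac{\phi_\delta[N(h^+)N(g^1)]}{\phi_\delta[N(h^+)]} .$$
For $g^0$ the inequalities are reversed. Letting $\delta\to0$ and then using \eqref{eq_shrink} proves \eqref{eq_first}.

Now define $Q$ with $S=K_\delta^-$ and $S'=K_\delta^+$. For $\ell'$ in the support of $g^1$ we have $S(\ell')\supset L_\delta$, so $Q(\ell')=Q(S(\ell')^1)\ge Q(L_\delta^1)$. We sum over $\ell'$ and apply \eqref{eq_first} to $K^\pm$:
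$$\limsup_{\delta\to0}Q(L_\delta^1)\le\frac{\E_{K^+}[N(g^1)]}{\E_{K^-}[N(g^1)]},\qquad\text{and likewise}\quad\liminf_{\delta\to0}Q(L_\delta^0)\ge\frac{\E_{K^+}[N(g^0)]}{\E_{K^-}[N(g^0)]} .$$
Both bounds tend to $1$ as the collar shrinks, by the coupling used for \eqref{eq_shrink}. So for a thin collar and small $\delta$, \eqref{eq_mono} places $\phi_\delta[F\mid S^1]/\phi_\delta[F\mid E(K^-)]$ in $[e^{-\eta/2},e^{\eta/2}]$, for all $F$ and all intermediate $S$. This applies also to $S=K_\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
For each $i$, choose a body $L_i$ disjoint from $K_i$ that contains a neighborhood of the other bodies. Take the collars given by Proposition~\ref{prop_stab}, thin enough that $K_j^+\subset L_i$ for $j\ne i$. Let $\ell_i$ be a lattice loop in the support of $h_i$. Using \eqref{eq_Markov}, we replace the events $\ell_i$ by $E(K_i)$ one at a time and get
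$$e^{-n\eta}R_\delta\le\frac{\phi_\delta[\ell_1\cap\dots\cap\ell_n]}{\phi_\delta[\ell_1]\cdots\phi_\delta[\ell_n]}\le e^{n\eta}R_\delta .$$
The same bounds then hold for $\phi_\delta[\prod N(h_i)]/\prod\phi_\delta[N(h_i)]$, which has a limit in $(0,\infty)$. Since $\eta$ is arbitrary, $R$ exists and the first equality in \eqref{eq_probe} holds. The second follows from \eqref{eq_shrink}, by shrinking the collar of $K_1$ first. The last assertion follows from Proposition~\ref{prop_stab} with $S=(K_i')_\delta$.
\end{proof}

\section{Conformal restriction for the interaction}

We now show that the Brownian loop mass accounts exactly for the failure of conformal invariance of $R$.

\begin{thm}\label{thm_cov}
Let $f$ map $\Chat\setminus\bigcup_iK_i$ conformally onto $\Chat\setminus\bigcup_iK_i'$, with $\partial K_i$ corresponding to $\partial K_i'$. If $K_i$ and $K_i'$ have the same type for each $i$, then
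$$\log\frac{R(K_1',\dots,K_n')}{R(K_1,\dots,K_n)}=\frac c2\,\Lambda(K_1',\dots,K_n')-\frac c2\,\Lambda(K_1,\dots,K_n).$$
\end{thm}

\begin{rk}
The proof only involves the CLE in simply connected domains. The cancellation of the Brownian loops that stay in the domain of the map is the usual one in restriction formulas; see \cite{LSW} and, for deterministic Jordan curves, \cite{Wan}.
\end{rk}

\begin{proof}
Suppose first that $f$ extends conformally to $\Chat\setminus K_1$, so that $K_i'=f(K_i)$ for $i\ge2$. If $h_i$ is a probe for $K_i$, then $h_i':=h_i\circ f^{-1}$ is a probe for $K_i'$, and
$$\E_{K_1'}[N(h_2')\cdots N(h_n')]=\E_{K_1}[N(h_2)\cdots N(h_n)] .$$
By Theorem~\ref{thm_B}(iii),
$$\int h_i'(\ell)\,e^{\frac c2\Lambda(\ell,K_1')}\,\nu(d\ell)=\int h_i(\ell)\,e^{\frac c2\Lambda(\ell,K_1)}\,\nu(d\ell).$$
On the support of $h_i$ we have $\Lambda(K_i^-,K_1)\le\Lambda(\ell,K_1)\le\Lambda(K_i^+,K_1)$, and similarly for $h_i'$. So as the collars shrink,
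$$\frac{\nu(h_i)}{\nu(h_i')}\to\exp\Big(\frac c2\Lambda(K_i',K_1')-\frac c2\Lambda(K_i,K_1)\Big).$$
The claim now follows from \eqref{eq_probe} and \eqref{eq_Lambda_n}, because the integral in \eqref{eq_Lambda_n} is invariant under $f$.

Both $R$ and $\Lambda$ are symmetric, so the theorem holds whenever $f$ is conformal off a single body. It remains to write a general $f$ as a composition of such maps. This factorization is classical \cite{Hub}, and we recall the argument.

Take an analytic Jordan curve $\gamma$ that separates $K_1$ from the other bodies. Use $f$ to glue the side of $\gamma$ not containing $K_1$ to the side of $f(\gamma)$ containing $K_1'$. Uniformizing the resulting sphere gives conformal maps $f_1$ and $g$ on these two sides, with $f_1=g\circ f$ near $\gamma$. This identity extends $f_1$ to a conformal map from $\Chat\setminus K_1$ onto $\Chat\setminus g(K_1')$. We normalize it so that $\infty$ is not on the boundary of a new body. The remaining map $f\circ f_1^{-1}$ extends conformally, as $g^{-1}$, over the new first body $g(K_1')$. We repeat this for the other bodies in turn. What remains at the end is a M\"obius map, which is covered by the first case.
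\end{proof}

\begin{cor}\label{cor_two}
There are continuous functions $G_\pm:(0,1)\to(0,\infty)$, tending to $1$ at $0$, such that $R(K_1,K_2)=G_\pm(r)\,e^{\frac c2\Gamma(K_1,K_2)}$ for all pairs of bodies.
\end{cor}

\begin{proof}
By \eqref{eq_probe} and invariance under reversal of all loops, $R$ does not change when all types are flipped. Put $G_\pm(r):=R(r\overline\D,\D^c)$ and apply Theorem~\ref{thm_cov}. Continuity is part of Theorem~\ref{thm_limit}. The limit at $0$ is the third crossing estimate of Section~\ref{sec_limit}.
\end{proof}

\section{Modulus of a loop in the disk}

To identify $G_\pm$ we need an integration formula for the loop measure. Let $\ell\subset\D$ be a loop that winds around $0$, and let $K:=K_\infty(\ell)$ be its filling. We write $r(\ell):=r(K,\D^c)$. Let $\capa(\ell)$ be the logarithmic capacity of $K$, and let $\CR(\ell)$ be the conformal radius at $0$ of the component of $\C\setminus\ell$ containing $0$. On these loops we consider the measure
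$$\sigma(d\ell):=e^{\frac c2\Gamma(K,\D^c)}\,\nu(d\ell),$$
restricted to one orientation, which we then forget.

By scale invariance, the restriction of $\nu$ to the loops of one orientation around $0$ is a product. One factor is $N_0\,ds/s$, where $s=\capa(\ell)$ and $0<N_0<\infty$. The other is a probability measure on shapes. Let $\Theta(\lambda)$ be the mean of $(\CR/\capa)^\lambda$ under the shape measure.

\begin{prop}\label{prop_mod}
For $\lambda>0$ and measurable $\psi\ge0$,
$$\int\psi(r(\ell))\,\CR(\ell)^\lambda\,\sigma(d\ell)=N_0\,\Theta(\lambda)\int_0^1\psi(r)\,r^\lambda P(r)\,\frac{dr}r .$$
\end{prop}

\begin{rk}
The analogue for Werner's measure and $\lambda=0$ is proved in \cite{ARS} by Liouville quantum gravity. Our proof uses only Theorem~\ref{thm_B}(iii). Integration by parts for loop measures along fixed holomorphic vector fields comes from \cite{CP,BJ}. We apply it to a vector field that depends on the loop.
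\end{rk}

Let $\Phi:\D\setminus K\to\{r<|w|<1\}$ be the conformal map with $\Phi(1)=1$. Glue $\D$ to $\{|w|>r\}\cup\{\infty\}$ by $\Phi$ and uniformize. We obtain univalent maps $F$ on $\D$ and $g$ on $\{|w|>r\}$ with
$$F=g\circ\Phi\ \text{ on }\D\setminus K,\qquad F(0)=0,\quad F'(0)=1,\quad g(\infty)=\infty .$$
Our vector field is
$$V:=F/F'=z+\sum_{j\ge2}V_j(\ell)\,z^j .$$
For $v$ holomorphic in $\D$, define $a_k(v)$ by the Laurent expansion
$$v\,\Phi'/\Phi=\sum_{k\in\Z}a_k(v)\,\Phi^k .$$
If $v$ is a polynomial with $v(0)=0$ and flow $f_t$, we write $\cL_vX(\ell):=\frac d{dt}X(f_t(\ell))|_{t=0}$.

Fix a compact interval $I\subset(0,1)$. By Gr\"otzsch's theorem, the loops with $r\in I$ lie in a disk of radius $\rho<1$. Their diameters are bounded below, so they have finite $\sigma$-mass. Fix $\rho<\rho_1<\rho_2<\rho_3<1$ and put $\|v\|:=\max_{|z|=\rho_1}|v|$. In this section $\langle\cdot,\cdot\rangle$ is taken counterclockwise over $|z|=\rho_1$, and constants $C$ are uniform over the loops with $r\in I$.

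\begin{proof}[Proof of Proposition~\ref{prop_mod}]
Let $X$ be a bounded function that vanishes unless $r\in I$, and such that $\cL_vX$ exists and is bounded. Theorem~\ref{thm_B}(iii) and the conformal invariance of the modulus give
$$\int X(f_t(\ell))\,e^{\frac c2\Gamma(K,\D^c)}\,\nu(d\ell)=\int X(\ell)\,e^{\frac c2\Gamma(K,f_t(\D)^c)}\,\nu(d\ell).$$
We differentiate at $t=0$, using Lemma~\ref{lem_var} for the outer body. That lemma also bounds the derivative of $\Gamma$ uniformly for small $t$, since Schwarzians of univalent maps are locally bounded. Taking the orientation of the contour into account, we obtain
\begin{equation}\label{eq_Ward}
\int\Big(\cL_vX+\frac c6\,\langle v,S\Phi\rangle\,X\Big)\,d\sigma=0 .
\end{equation}

Let $\psi$ be smooth with support in $I$, and put $X_0:=\psi(r)\CR^\lambda$. Apply \eqref{eq_Ward} to the pairs
$$(v,X)=(z,\,X_0),\qquad(z^j,\,X_0\Re V_j),\qquad(iz^j,\,X_0\Im V_j),\qquad j\ge2,$$
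and add. Koebe's theorem gives $|V_j|\le C\rho_2^{-j}$. Together with Lemma~\ref{lem_div} below, this shows that the $j$-th integrands are $O((\rho_1/\rho_2)^j)$, so we may sum under the integral. We have $\cL_v\log\CR=\Re v'(0)$, and Lemma~\ref{lem_div} gives the other derivatives. The result is
\begin{equation}\label{eq_sum}
\int\Big[r\psi'(r)\Re a_0(V)+\Big(\lambda+\frac{rP'(r)}{P(r)}+\frac c6\langle V,S\Phi\rangle\Big)\psi(r)\Big]\CR^\lambda\,d\sigma=0 .
\end{equation}

Now $V\Phi'/\Phi=(g/(wg'))\circ\Phi$, and $g/(wg')\to1$ at infinity. Hence $a_0(V)=1$. The chain rule for $\Phi=g^{-1}\circ F$ gives
$$\oint V\,S\Phi\,dz=\oint V\,SF\,dz+\oint\zeta\,S(g^{-1})(\zeta)\,d\zeta=0 .$$
Indeed, $V\,SF$ is holomorphic in $\D$, while $S(g^{-1})$ is holomorphic outside $F(K)$ and is $O(\zeta^{-4})$ at infinity.

The bracket in \eqref{eq_sum} is therefore a function of $r$ alone. Thus \eqref{eq_sum} is a first-order differential equation, in the sense of distributions, for the image of $\CR^\lambda\sigma$ under $r$. Its solutions are the multiples of $r^\lambda P(r)\,dr/r$.

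To find the multiple, let $r\to0$. Then $K\subset4r\D$ and $\operatorname{diam}K\ge r$. The Green function of $K$ equals $-\log\capa(\ell)+O(r)$ on $\partial\D$, so $r/\capa\to1$ uniformly. A Brownian motion started on $|z|=4r$ reaches $|z|=1/2$ before $K$ with probability $O(1/|\log r|)$. By \eqref{eq_trace}, with round trips starting on $\partial\D$, both $\Lambda(K,\D^c)$ and $\Lambda_0(r)$ are within $O(1/|\log r|)$ of $\Lambda_0(4r)$. Hence $\Gamma\to0$ uniformly. It follows that
$$\int_{\varepsilon\le r\le2\varepsilon}\CR^\lambda\,d\sigma\sim N_0\,\Theta(\lambda)\int_\varepsilon^{2\varepsilon}s^\lambda\,\frac{ds}s\qquad\text{as }\varepsilon\to0 .$$
Since $P(0)=1$, the multiple is $N_0\Theta(\lambda)$.
\end{proof}

\begin{lem}\label{lem_div}
For $r\in I$, we have $\cL_v\log r=\Re a_0(v)$. Moreover $|a_0(v)|\le C\|v\|$, and $|\cL_vV|\le C\|v\|$ on $|z|\le\rho_2$. Finally,
$$\sum_{j\ge2}\big(\cL_{z^j}\Re V_j+\cL_{iz^j}\Im V_j\big)=-2\sum_{k\ge1}\frac{k\,r^{2k}}{1-r^{2k}}=\frac{rP'(r)}{P(r)} .$$
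\end{lem}

\begin{proof}
Let $r_t,\Phi_t,F_t,g_t$ correspond to $f_t(K)$. Cutting off $f_t-\mathrm{id}$ outside a neighborhood of $K$ gives a smooth family of quasiconformal self-maps of $\D$. By the Ahlfors--Bers theorem, all these objects are differentiable in $t$. We use a dot for the derivative at $0$.

Write $\dot\Phi/\Phi=\sum_k\alpha_k\Phi^k$ and $a_k=a_k(v)$. The map $\Phi_t\circ\Phi^{-1}$ preserves the unit circle, and $\Phi_t\circ f_t\circ\Phi^{-1}$ sends $|w|=r$ to $|w|=r_t$. Both extend across these circles by reflection. Hence
$$\Re\sum_k\alpha_kw^k=0\ \text{ on }|w|=1,\qquad\Re\sum_k(\alpha_k+a_k)w^k=\dot r/r\ \text{ on }|w|=r .$$
Comparing Fourier coefficients, we get $\dot r/r=\Re a_0$ and
\begin{equation}\label{eq_alpha}
\alpha_k=\frac{r^{2k}a_k+\overline{a_{-k}}}{1-r^{2k}},\qquad k\ge1 .
\end{equation}
By Harnack's inequality and Hurwitz's theorem, $|\Phi'/\Phi|$ is bounded above and below on compact subsets of $\{\rho<|z|<1\}$, uniformly in the loop. Likewise $r<|\Phi|\le s$ on $|z|=\rho_1$, for a constant $s<1$. Thus $|a_k|\le C\|v\|r^{-k}$ and $|a_{-k}|\le C\|v\|s^k$ for $k\ge0$, and so $|\alpha_k|\le C\|v\|s^k$.

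For a polynomial $p$, put $p^\sharp:=(p\circ F)/F'$. Then $a_k(p^\sharp)$ is the coefficient of $w^k$ in $p(g)/(wg')$. In particular it vanishes if $\deg p\le k$. For $k\ge1$, let $p_k$ be the sum of the terms of degree at least two in the expansion of $(w^{k+1}g')\circ g^{-1}$ at infinity. This is a polynomial of degree $k+1$, and
$$a_j(p_k^\sharp)=1_{j=k}\qquad\text{for }j\ge1 .$$
Cauchy's formula over $F(\{|z|=\rho_3\})$, where $|w|\le1$, bounds $p_k\circ F$ and $p_k'\circ F$ by $C$ on $|z|\le\rho_2$, uniformly in $k$.

Differentiating $F_t=g_t\circ\Phi_t$ gives
$$\frac{\dot F}{F'}\,\frac{\Phi'}\Phi=\frac{\dot g}{wg'}\circ\Phi+\frac{\dot\Phi}\Phi .$$
As $\dot g/(wg')$ is bounded at infinity, $a_k(\dot F/F')=\alpha_k$ for $k\ge1$. So the function $u:=\dot F/F'-\sum_{k\ge1}\alpha_kp_k^\sharp$ satisfies $a_k(u)=0$ for $k\ge1$. This means that $(uF')\circ F^{-1}$ extends to an entire function of at most linear growth. It vanishes to second order at $0$, so $u=0$. We conclude that $\dot F=\sum_k\alpha_k\,p_k\circ F$, and therefore
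\begin{equation}\label{eq_Vdot}
\cL_vV=\sum_{k\ge1}\alpha_k\,e_k,\qquad e_k:=(p_k-\zeta p_k')^\sharp .
\end{equation}
This proves the bound on $\cL_vV$.

Insert \eqref{eq_alpha} into \eqref{eq_Vdot}. In $\cL_{z^j}\Re V_j+\cL_{iz^j}\Im V_j$, the part that is antilinear in $v$ cancels and the linear part is counted twice. Writing $e_k=\sum_{j\ge2}e_{k,j}z^j$, the sum in the lemma equals
$$2\Re\sum_{k\ge1}\frac{r^{2k}}{1-r^{2k}}\sum_{j\ge2}a_k(z^j)\,e_{k,j}=2\Re\sum_{k\ge1}\frac{r^{2k}}{1-r^{2k}}\,a_k(e_k).$$
The double series converges absolutely, its terms being $O(r^k(\rho_1/\rho_2)^j)$. Finally, $p_k-\zeta p_k'$ differs from $-kp_k$ by a polynomial of degree at most $k$. Hence $a_k(e_k)=-k$.
\end{proof}

\section{Two-body interaction as Cardy's partition function}

\begin{thm}\label{thm_two}
Let $1\le q\le4$, and let $K_1,K_2$ be disjoint bodies with $r=r(K_1,K_2)$. Then
$$\lim_{\delta\to0}R_\delta(K_1,K_2)=\cZ_\pm(r)\,\exp\Big(\frac c2\,\Gamma(K_1,K_2)\Big),$$
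where $\cZ_\pm$ is given by \eqref{eq_Cardy}, with $+$ for equal types and $-$ for different types.
\end{thm}

We rely on three known exact formulas. For $\lambda>0$, put
$$\theta:=\sqrt{\theta_0^2-8\lambda/\kappa},\qquad m(\lambda):=\frac{\cos\pi\theta_0}{\cos\pi\theta},\qquad \mathsf s(\lambda):=\frac{\sin(\pi\kappa\theta/4)}\theta .$$

\begin{theorem}\label{thm_C}
Let $\ell_j$ be the loop of level $j$ around $0$ in the nested $\mathrm{CLE}_\kappa$ in $\D$.
\begin{enumerate}[(i)]
\item \emph{(\cite{SSW})} The mean of $\CR(\ell_j)^\lambda$ is $m(\lambda)^j$.
\item \emph{(\cite{ACSW}, electrical thickness)} We have $\Theta(\lambda)=\mathsf s(0)/\mathsf s(\lambda)$.
\item \emph{(\cite[Theorem~1.5]{LWZ})} On loops not touching $\partial\D$, the intensity of the $\ell_j$ with odd $j$ has density $\cZ_+(r)/\cZ_-(r)$ with respect to that of the $\ell_j$ with even $j$.
\end{enumerate}
\end{theorem}

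\begin{proof}[Proof of Theorem~\ref{thm_two}]
By Corollary~\ref{cor_two}, it suffices to show $G_\pm=\cZ_\pm$.

We first relate $G_\pm$ to the CLE in the disk. Let $h$ be a probe for the wired body $\D^c$. Let $h'$ be a test function supported on loops around $0$ in a compact subset of $\D\setminus\{0\}$. Conditioning on the \emph{inner} loop in Theorem~\ref{thm_B}(i) gives
\begin{equation}\label{eq_swap}
\frac{\E[N(h)N(h')]}{\nu(h)}=\int h'(\ell)\,\frac{\E_{K_\infty(\ell)}[N(h)]}{\nu(h)}\,\nu(d\ell).
\end{equation}
Let the collar of $\D^c$ shrink. The left side tends to $\E_{\D^c}[N(h')]$ by \eqref{eq_shrink}. The quotient on the right tends to $R(K_\infty(\ell),\D^c)$ by \eqref{eq_probe}. It is uniformly bounded: by \eqref{eq_first} and \eqref{eq_mono}, it is at most the value of $R$ for two fixed wired round bodies that contain the supports of $h'$ and $h$. Therefore
$$\E_{\D^c}[N(h')]=\int h'(\ell)\,R(K_\infty(\ell),\D^c)\,\nu(d\ell).$$
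Under $\E_{\D^c}$, the body $K_\infty(\ell_j)$ is wired exactly when $j$ is odd. So, on loops not touching $\partial\D$,
\begin{equation}\label{eq_levels}
\text{the odd levels have intensity $G_+(r)\,\sigma$ and the even levels $G_-(r)\,\sigma$.}
\end{equation}

Loops of level at least two do not touch $\partial\D$. We integrate $\CR^\lambda$ over the even levels, and use Proposition~\ref{prop_mod} and Theorem~\ref{thm_C}(i),(ii). With $A:=1/(N_0\,\mathsf s(0))$, this gives
\begin{equation}\label{eq_Mellin}
\int_0^1r^\lambda P(r)\,G_-(r)\,\frac{dr}r=A\,\frac{\mathsf s\,m^2}{1-m^2}.
\end{equation}
The right side is meromorphic in $\lambda$. Since $\kappa<8$, it is $O(1/|\theta|)$ on a sequence of large circles avoiding its poles. It is therefore the sum of its principal parts.

Suppose $\kappa>4$. The poles are at $\theta=\pm(\theta_0+k)$ for $k\in\Z$, that is, at $\lambda=-x_k$. Using
$$\frac{m^2}{1-m^2}=\frac{\cos^2\pi\theta_0}{\cos^2\pi\theta-\cos^2\pi\theta_0},\qquad\frac{d\theta}{d\lambda}=-\frac4{\kappa\theta},$$
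we find that the residue at $-x_k$ is
$$\frac{A\kappa}{8\pi}\cot(\pi\theta_0)\,\sin\frac{\pi\kappa(\theta_0+k)}4=A'U_k,\qquad A':=\frac{A\kappa}{8\pi}\cot(\pi\theta_0)\,\sin\frac{\pi\kappa\theta_0}4 .$$
So \eqref{eq_Mellin} equals $A'\sum_kU_k/(\lambda+x_k)$. For $\kappa=4$ it equals $-A/(\theta\sin\pi\theta)$, which has the same expansion with $A'=A/(2\pi)$.

By uniqueness of the Laplace transform and continuity, $G_-=A'\cZ_-$. Letting $r\to0$ gives $A'=1$. Then $G_+=\cZ_+$ follows from \eqref{eq_levels} and Theorem~\ref{thm_C}(iii). For $\kappa=4$ one can also argue directly. No loop touches the boundary, and the odd levels give $A\,\mathsf s\,m/(1-m^2)=\sum_k1/(\lambda+x_k)$.
\end{proof}

For the Potts model, free bodies are holes. Theorem~\ref{thm_two} thus covers two holes, as well as a hole and a body of fixed color. For two bodies of fixed colors we need one more series from \cite{Car}:
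$$\mathcal C(r):=\frac1{P(r)}\sum_{k\ge0}W_k\,r^{y_k},\qquad y_k=\frac\kappa8\Big(\big(k+\tfrac12\big)^2-\theta_0^2\Big),$$
where
$$W_k=2(-1)^k\,\frac{\sin(\pi\theta_0)\,\sin(\pi\kappa(2k+1)/8)}{\sin(\pi\kappa\theta_0/4)},$$
and $W_k=2$ if $\kappa=4$.

\begin{thm}\label{thm_Potts}
Let $K_1,K_2$ be disjoint wired bodies. Given $E(K_1)\cap E(K_2)$, the probability $p_\delta(K_1,K_2)$ that they are joined by an open path tends to $\mathcal C(r)/\cZ_+(r)$.

Let moreover $q\in\{2,3,4\}$. In \eqref{eq_R}, replace $\phi_\delta$ by the critical Potts measure, and $E(K_i)$ by the event that all vertices of $(K_i)_\delta$ have a given color. The resulting ratio tends to
$$\big(\cZ_+(r)+(q-1)\,\mathcal C(r)\big)\,e^{\frac c2\Gamma}\qquad\text{or}\qquad\big(\cZ_+(r)-\mathcal C(r)\big)\,e^{\frac c2\Gamma},$$
according to whether the two colors are equal or different.
\end{thm}

\begin{proof}
By the Edwards--Sokal coupling, the Potts ratio is $R_\delta\,(1+(q-1)p_\delta)$ for equal colors and $R_\delta\,(1-p_\delta)$ for different colors. So it is enough to prove the first assertion.

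Let $K,L$ be wired bodies and $h$ a probe for $L$. Let $N^1(h)$ be the part of $N(h)$ coming from loops of level one, and put $\pi(K,h):=\E_K[N^1(h)]/\E_K[N(h)]$. We claim that
\begin{equation}\label{eq_pi}
\limsup_{\delta\to0}p_\delta(K,L^-)\le\pi(K,h)\le\liminf_{\delta\to0}p_\delta(K,L^+).
\end{equation}
The probability $p_\delta$ makes sense for any two sets of edges, and it increases with both. Let $\ell,\ell'$ be lattice loops that show each other their wired sides. By \eqref{eq_Markov}, $p_\delta(S(\ell),S(\ell'))$ is the conditional probability that no third loop separates them. Average over $\ell,\ell'$ with the weights $h^\pm(\ell)h(\ell')\phi_\delta[\ell\cap\ell']$, where $h^\pm$ are the probes for $K$ used for \eqref{eq_first}. The average with $h^+$ is at least $p_\delta(K,L^-)$, and the average with $h^-$ is at most $p_\delta(K,L^+)$.

The event in question says that $\ell$ and $\ell'$ are consecutive among the loops separating two fixed points, one in each body. These loops are strictly ordered by the spherical area on one side, so the event passes to the limit in Theorem~\ref{thm_A}. Shrinking the collar of $K$ as in \eqref{eq_shrink} proves \eqref{eq_pi}.

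The quantity $\pi(K,h)$ is conformally invariant. Hence, if $f$ maps $\Chat\setminus K$ conformally onto $\Chat\setminus K'$ and $f(L)\subset\operatorname{int}L'$, then
\begin{equation}\label{eq_compare}
\limsup_{\delta\to0}p_\delta(K,L)\le\liminf_{\delta\to0}p_\delta(K',L').
\end{equation}
The same holds with the roles of the two bodies exchanged.

It follows that \eqref{eq_compare} holds whenever $r(K,L)<r(K',L')$. Indeed, we can strictly enlarge $K,L$ and strictly reduce $K',L'$ so that the two moduli agree. We then factor the conformal map between the two annuli as in the proof of Theorem~\ref{thm_cov}, and apply \eqref{eq_compare} to each factor.

Consequently there is a non-decreasing function $p$ such that $p_\delta(K,L)\to p(r)$ whenever $p$ is continuous at $r=r(K,L)$. In that case \eqref{eq_pi} also gives $\pi(K,h)\to p(r)$ as the collar of $L$ shrinks. By Proposition~\ref{prop_mod}, $p$ is continuous at $r(\ell)$ for $\sigma$-almost every $\ell$.

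Now repeat \eqref{eq_swap}, counting only pairs of consecutive loops. This shows that the loops of level one not touching $\partial\D$ have intensity $p\,\cZ_+\,\sigma$. By \eqref{eq_levels}, the levels $3,5,\dots$ have intensity $(1-p)\,\cZ_+\,\sigma$. As in \eqref{eq_Mellin},
$$\int_0^1r^\lambda P\,(1-p)\,\cZ_+\,\frac{dr}r=A\,\frac{\mathsf s\,m^3}{1-m^2}=\sum_{k\in\Z}\frac{(-1)^kU_k}{\lambda+x_k}-\sum_{k\ge0}\frac{W_k}{\lambda+y_k}.$$
For the first sum we used that $m=(-1)^k$ at $\lambda=-x_k$. The second sum comes from the poles of $m$ at $\theta=k+\frac12$. There the residue of $A\,\mathsf s\,m$ is
$$(-1)^k\,\frac{A\kappa}{4\pi}\cos(\pi\theta_0)\,\sin\frac{\pi\kappa\theta}4,$$
which equals $W_k$ because $A'=1$.

Thus $(1-p)\cZ_+=\cZ_+-\mathcal C$ almost everywhere. A monotone function that agrees almost everywhere with a continuous one on an open interval agrees with it everywhere. Hence $p=\mathcal C/\cZ_+$, and the convergence holds for every pair of bodies.
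\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSW} M. Ang, G. Cai, X. Sun and B. Wu, \emph{SLE loop measure and Liouville quantum gravity}, arXiv:2409.16547.

\bibitem{ARS} M. Ang, G. Remy and X. Sun, \emph{The moduli of annuli in random conformal geometry}, preprint (2022).

\bibitem{ADHLM} E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, \emph{Conformal invariance of the planar four-state Potts model and its random-cluster representation}, arXiv:2610.08507.

\bibitem{BJ} G. Baverez and A. Jego, \emph{The CFT of SLE loop measures and the Kontsevich--Suhov conjecture}, arXiv:2407.09080.

\bibitem{BEK} G. Bimonte, T. Emig and M. Kardar, \emph{Conformal field theory of critical Casimir interactions in 2D}, EPL 104 (2013), arXiv:1307.3993.

\bibitem{BE} T. W. Burkhardt and E. Eisenriegler, \emph{Casimir interaction of spheres in a fluid at the critical point}, Phys. Rev. Lett. 74 (1995).

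\bibitem{CLQSW} G. Cai, J. Liu, W. Qian, X. Sun and B. Wu, \emph{Exact solvability of Brownian loop soup via SLE and LQG}, preprint (2026).

\bibitem{Car} J. Cardy, \emph{The $O(n)$ model on the annulus}, J. Stat. Phys. 125 (2006).

\bibitem{CP} A. Chavez and D. Pickrell, \emph{Werner's measure on self-avoiding loops and welding}, SIGMA 10 (2014).

\bibitem{Dub} J. Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. 22 (2009).

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, \emph{Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$}, Comm. Math. Phys. 349 (2017).

\bibitem{FL} L. S. Field and G. F. Lawler, \emph{Reversed radial SLE and the Brownian loop measure}, J. Stat. Phys. 150 (2013).

\bibitem{FdG} M. E. Fisher and P.-G. de Gennes, \emph{Ph\'enom\`enes aux parois dans un m\'elange binaire critique}, C. R. Acad. Sci. Paris S\'er. B 287 (1978).

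\bibitem{Gri} G. Grimmett, \emph{The random-cluster model}, Springer, 2006.

\bibitem{GMQ} E. Gwynne, J. Miller and W. Qian, \emph{Conformal invariance of $\mathrm{CLE}_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$}, Int. Math. Res. Not. (2021).

\bibitem{Hub} O. H\"ubner, \emph{Die Faktorisierung konformer Abbildungen und Anwendungen}, Math. Z. 92 (1966).

\bibitem{JSW} S. Jin, X. Sun and B. Wu, \emph{Disk 2-point functions for conformal loop ensemble: a derivation from the SLE loop CFT}, arXiv:2611.27767.

\bibitem{KS} A. Kemppainen and S. Smirnov, \emph{Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE}, arXiv:1609.08527.

\bibitem{KW} A. Kemppainen and W. Werner, \emph{The nested simple conformal loop ensembles in the Riemann sphere}, Probab. Theory Related Fields 165 (2016).

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, \emph{Conformal restriction: the chordal case}, J. Amer. Math. Soc. 16 (2003).

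\bibitem{LW} G. F. Lawler and W. Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields 128 (2004).

\bibitem{LWZ} H. Liu, B. Wu and Z. Zhuang, \emph{Mixing rate exponent of planar Fortuin--Kasteleyn percolation}, arXiv:2502.09950.

\bibitem{MVS} B. B. Machta, S. L. Veatch and J. P. Sethna, \emph{Critical Casimir forces in cellular membranes}, Phys. Rev. Lett. 109 (2012).

\bibitem{MW} J. Miller and W. Werner, \emph{On the direct SLE-martingale approach to the integrability of conformal loop ensembles}, arXiv:2610.31648.

\bibitem{OAI} OpenAI, \emph{Conformal limits of critical square-lattice random-cluster interfaces}, preprint (October 2026), github.com/openai/math.

\bibitem{Pei} Y. R. Pei, \emph{Mixing-rate and thermal exponents for planar random-cluster models}, arXiv:2612.12312.

\bibitem{SSW} O. Schramm, S. Sheffield and D. B. Wilson, \emph{Conformal radii for conformal loop ensembles}, Comm. Math. Phys. 288 (2009).

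\bibitem{Smi} S. Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010).

\bibitem{SXZ} X. Sun, S. Xu and Z. Zhuang, \emph{Annulus crossing formulae for critical planar percolation}, preprint (2024).

\bibitem{Wan} Y. Wang, \emph{A note on Loewner energy, conformal restriction and Werner's measure on self-avoiding loops}, Ann. Inst. Fourier 71 (2021).

\bibitem{Zha} D. Zhan, \emph{SLE loop measures}, Probab. Theory Related Fields 179 (2021).

\end{thebibliography}

\end{document}
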